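\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Chi{{\mathbb X}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\Of{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\bb{{\mathfrak b}}
\def\Pic{\operatorname{Pic}}
\def\Nef{\operatorname{Nef}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Sym{\operatorname{Sym}}
\def\Spec{\operatorname{Spec}}
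\def\Proj{\operatorname{Proj}}
\def\SL{{\rm SL}}
\def\ev{{\rm ev}}

\begin{document}
\sloppy

\title[Smooth embeddings with small boundary]
{Nef cones of smooth embeddings\\ with small boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nef cone of an arbitrary projective variety is a face of the nef cone of a smooth projective variety on which a semisimple group acts transitively outside a subset of any prescribed codimension $c\ge 2$. For a smooth regular surface, the diagram of its non-constant contractions is realized by equivariant morphisms between embeddings with small boundary of one homogeneous space. Thus neither smoothness nor large codimension of the boundary implies that such embeddings are described by a fan.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

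We work over an algebraically closed field $\KK$ of characteristic zero. Consider a homogeneous space $G/H$ of a connected affine algebraic group. An {\it embedding} of $G/H$ is a normal $G$-variety $X$ containing $G/H$ as a dense orbit. It has {\it small boundary} if the complement of this orbit has codimension at least two. A projective embedding with empty boundary is a flag variety, and its nef cone is simplicial. The subject of this paper is how much of this simplicity survives when $X$ is smooth and the boundary is non-empty, but very small.

Projective embeddings with small boundary go back to Bien and Borel~\cite{BB}, and their theory was built by Arzhantsev and Hausen~\cite{AH} and Arzhantsev~\cite{Ar}. Let $H_1$ be the intersection of the kernels of all characters of $H$, and suppose that the algebra $\Of(G/H_1)$ is finitely generated. Then there are only finitely many such embeddings \cite[Thm.~3.3]{Ar}. If $G$ is simply connected semisimple and $H$ is connected, they correspond to cones of a rational fan, equivariant morphisms correspond to inclusions of faces, and the cone of an embedding is its cone of semiample classes \cite[Thm.~4.3, Prop.~5.4]{Ar}. The $\QQ$-factorial ones are Mori dream spaces in the sense of~\cite{HK}.

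Finite generation holds in complexity at most one~\cite{Kn}, but not in general. The counterexamples in \cite{BB}, \cite[Section~2]{Ar} and \cite{Av} come from Hilbert's 14th Problem. These spaces have no projective embedding with small boundary at all, so they say nothing about the geometry of the embeddings that do exist. In effect, question (Q4) of~\cite{Ar} asks whether one such embedding forces finite generation, and with it the whole combinatorial picture.

We show that the nef cones of these embeddings are as complicated as those of arbitrary projective varieties, even under the strongest natural assumptions on the embedding.

\begin{maintheorem}
Let $Y$ be an irreducible projective variety of positive dimension and $c\ge 2$ be an integer. There exist a group $G=\SL(n)\times\SL(n')$, a smooth projective embedding $G/H\hookrightarrow X$ with boundary of codimension $c$, and a closed embedding $Y\subset X$ with the following properties.
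\begin{enumerate}
\item The Picard numbers satisfy $\rho(X)=\rho(Y)+2$, and restriction to $Y$ maps a face of $\Nef(X)$ isomorphically onto $\Nef(Y)$.
\item Suppose that $Y$ is a smooth surface with $H^1(Y,\Of_Y)=0$. Then every non-constant contraction $f$ of $Y$ determines a projective embedding $X_f$ of $G/H$ with small boundary, and a morphism of embeddings $X_f\to X_{f'}$ exists if and only if $f'$ factors through $f$.
\end{enumerate}
\end{maintheorem}

Here a {\it contraction} is a surjective morphism with connected fibers onto a normal projective variety. We actually compute the whole cone $\Nef(X)$: it is the intersection of an orthant with the preimage of $\Nef(Y)$ (Theorem~\ref{T-nef}). Different choices of $Y$ give smooth embeddings whose nef cones have round faces or irrational rays, or contain strictly nef classes that are not ample. As by-products, the finiteness theorem of~\cite{Ar} fails without its hypothesis, and finite generation fails in both questions (Q3) and (Q4) of~\cite{Ar}, already for spaces having a smooth projective embedding with boundary of arbitrarily large codimension.

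Section~\ref{sec:1} relates characters of $H$ to line bundles without assuming finite generation. The construction has two steps. In Section~\ref{sec:2}, a line bundle on a subvariety of a projective space is presented as a quotient of a vector bundle by a very positive subsheaf. In Section~\ref{sec:3}, these bundles are enlarged by means of the Euler sequence, so that a semisimple group acquires an open orbit on the fiber product of their projectivizations. Nef classes are described in Section~\ref{sec:4}, and semiample ones are studied in Section~\ref{sec:5}. The last section contains examples and open questions.

Some of the ingredients have predecessors. Projective bundles were used to transport a non-polyhedral cone by Cutkosky~\cite{Cu}, whose base is an abelian surface, and to obtain non-finitely generated Cox rings over a toric base in~\cite{GHPS}. Lemma~\ref{L-bundle} is an elementary relative of Cohen--Macaulay approximation~\cite{AB}. The passage from a non-torsion line bundle to a non-finitely generated section ring is due to Zariski~\cite{Za}. If divisors are allowed in the boundary, complicated examples are obtained by blowing up invariant subvarieties, as for compactifications of vector groups~\cite{HT}. This tool is not available here.

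%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Characters and line bundles}
\label{sec:1}

Line bundles are written additively when convenient. For a vector space or a vector bundle $F$, we denote by $\PP(F)$ the variety of lines in $F$. Thus $\PP(F)=\Proj\Sym(F^*)$. A {\it morphism of embeddings} is an equivariant morphism that is the identity on $G/H$. A closed subgroup $H'\subseteq G$ is {\it observable} if $G/H'$ is quasiaffine, and {\it Grosshans} if in addition $\Of(G/H')$ is finitely generated.

In this section $G$ is simply connected semisimple, and $G/H\hookrightarrow X$ is a smooth projective embedding of positive dimension with small boundary. Then $\Pic(X)=\Pic(G/H)$ is identified with the character group $\Chi(H)$, see~\cite{Po}. The sections of the bundle $L_\chi$ attached to $\chi$ are the functions on $G$ of weight $\chi$ under right translation by $H$.

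\begin{proposition}\label{P-char}
Suppose that $L_\chi$ is nef and big.
\begin{enumerate}
\item The subgroup $\Ker(\chi)$ is observable. It is Grosshans if and only if $L_\chi$ is semiample. This is the case whenever $H_1$ is Grosshans.
\item If $L_\chi$ is semiample, then $X(\chi):=\Proj\Of(G/\Ker(\chi))$ is a projective embedding of $G/H$ with small boundary.
\item If $L_\chi$ and $L_{\chi'}$ are semiample and big, then a morphism of embeddings $X(\chi)\to X(\chi')$ exists if and only if every curve $C\subset X$ with $L_\chi\cdot C=0$ satisfies $L_{\chi'}\cdot C=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Bigness means that $\chi$ is interior to the cone generated by the weights of $\Of(G/H_1)$. The kernel of such a character is observable by \cite[Cor.~1.7]{Ar}. Negative multiples of $L_\chi$ have no sections, so
$$
\Of(G/\Ker(\chi))=\bigoplus_{m\ge 0}H^0(X,mL_\chi).
$$
The section ring of a nef and big bundle is finitely generated exactly when the bundle is semiample \cite[Thm.~2.3.15]{La}. It is also the algebra of invariants of the diagonalizable group $\Ker(\chi)/H_1$ in $\Of(G/H_1)$. This proves (1).

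In (2), the natural morphism $X\to X(\chi)$ is an equivariant birational contraction. Hence it is an isomorphism between the open orbits, and the boundary of $X(\chi)$ lies in the image of the boundary of $X$. It contracts precisely the curves of degree zero with respect to $L_\chi$, so (3) follows from the rigidity lemma.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Vector bundles with a prescribed quotient}
\label{sec:2}

We fix the following data until the end of Section~\ref{sec:5}:
\begin{itemize}
\item an irreducible projective variety $Y\subseteq\PP(B)$ of positive dimension, with hyperplane bundle $A$;
\item line bundles $D_1,\dots,D_r$ on $Y$, where $r\ge 1$;
\item an integer $c\ge 2$.
\end{itemize}
By Fujita's vanishing theorem \cite[Thm.~1.4.35]{La}, there is an integer $k>0$ such that for every $j$
\begin{equation}\label{E-k}
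kA-D_j \ \text{is ample, and}\ \ H^1(Y,\,kA-D_j+P)=0 \ \ \text{for all nef line bundles}\ P.
\end{equation}

Take a vector space $V$ of dimension $\dim B+c-1$ and put $M=\PP(V\otimes B)$. The Segre embedding makes $Y\times\PP(V)$ an $\SL(V)$-invariant subvariety of $M$. Let $\cL_j$ be the pullback of $D_j$ to $Y\times\PP(V)$, regarded as an $\SL(V)$-equivariant coherent sheaf on $M$.

\begin{lemma}\label{L-bundle}
For every $j$ there is an exact sequence of $\SL(V)$-equivariant coherent sheaves
$$
0\to\cK_j\to\cE_j\to\cL_j\to 0
$$
on $M$ such that $\cE_j$ is locally free and $\cK_j(-k)$ is globally generated.
\end{lemma}

\begin{proof}
Taking all global sections of a sufficiently positive twist, first of $\cL_j$ and then of the resulting kernel, we get an equivariant presentation
$$
\cF_1\xrightarrow{\ \phi\ }\cF_0\to\cL_j\to 0,\qquad \cF_i=R_i\otimes\Of_M(-m_i).
$$
Here $m_i\ge 0$ and $R_i$ are finite-dimensional $\SL(V)$-modules. Put $R=R_1\otimes H^0(M,\Of(k+m_1))^*$. The dual of the evaluation map of $\Of(k+m_1)$ gives an equivariant homomorphism $\iota:\cF_1\to R\otimes\Of_M(k)$ that is injective on every fiber. Therefore the cokernel $\cE_j$ of
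$$
(\phi,\iota):\ \cF_1\to\cF_0\oplus(R\otimes\Of_M(k))
$$
is locally free. Let $\cK_j$ be the image of $R\otimes\Of_M(k)$ in $\cE_j$. Then $\cK_j(-k)$ is globally generated, and $\cE_j/\cK_j=\cF_0/\phi(\cF_1)=\cL_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of the embedding}
\label{sec:3}

The group $\SL(V)$ has an open orbit on $M$, but we have no control over its action on the fibers of $\cE_j$. A second simple factor will take care of the fibers.

Choose $l\ge k$ so large that for every $j$ the bundle $\cE_j^*(l)$ is globally generated and the dimension of $W_j:=H^0(M,\cE_j^*(l))$ exceeds the rank of $\cE_j$. So the evaluation map
$$
\ev_j:\ W_j\otimes\Of_M(-l)\to\cE_j^*
$$
is surjective and has a non-zero kernel on every fiber. Take a vector space $V'$ of dimension $c+\sum_j\dim W_j$, and put
$$
G=\SL(V)\times\SL(V'),\qquad N=M\times\PP(V').
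$$
Let $T$ and $\Omega$ be the tangent and cotangent bundles of $\PP(V')$, and let $\epsilon:\Of\to V'\otimes\Of(1)$ be the Euler section, whose cokernel is $T$. Pullbacks of sheaves to $N$ keep their names. Define $F_j$ as the cokernel of
$$
(\ev_j,\ {\rm id}\otimes\epsilon):\ W_j\otimes\Of(-l,0)\to\cE_j^*\oplus\bigl(W_j\otimes V'\otimes\Of(-l,1)\bigr).
$$
The second component is injective on fibers. Hence $F_j$ is a $G$-equivariant vector bundle on $N$, and there is an exact sequence
\begin{equation}\label{E-ext}
0\to\cE_j^*\to F_j\to W_j\otimes T\otimes\Of(-l,0)\to 0.
\end{equation}
Our variety is
$$
X=\PP(F_1)\times_N\dots\times_N\PP(F_r)\xrightarrow{\ \pi\ }N.
$$
It is smooth and projective, and $G$ acts on it.

\begin{proposition}\label{P-orbit}
The group $G$ has an open orbit on $X$, and the complement of this orbit has codimension $c$.
\end{proposition}

\begin{proof}
A point of $X$ consists of $[x]\in M$, $[v]\in\PP(V')$ and a line in the fiber of each $F_j$. Through~\eqref{E-ext}, the $j$-th line gives a linear map $W_j^*\to V'/\KK v$, defined up to a non-zero scalar. Let $X^\circ\subset X$ be the set of points at which both maps
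$$
x:\ B^*\to V\qquad\text{and}\qquad W_1^*\oplus\dots\oplus W_r^*\to V'/\KK v
$$
are injective. This set is open and $G$-invariant. In both cases the dimension of the target exceeds that of the source by $c-1$, so non-injective maps have codimension $c$ among all linear maps. The first map is non-injective on a non-empty subset of $M$, since $\dim B\ge 2$. The second one is non-injective in codimension at least $c$, because the last arrow of~\eqref{E-ext} is surjective. Thus $X\setminus X^\circ$ has codimension $c$.

Since $\dim V>\dim B$, the group $\SL(V)$ is transitive on injective maps $B^*\to V$. It remains to show that, for such a map $x$, the group $\SL(V')$ is transitive on the part of $X^\circ$ lying over $[x]$. The vectors $x$ and $v$ trivialize the fibers of the line bundles involved, and the fiber of $F_j$ becomes
$$
\bigl(\cE^*_{j,x}\oplus(W_j\otimes V')\bigr)\big/\{(\ev_{j,x}(w),\,w\otimes v) : w\in W_j\}.
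$$
As $\ev_{j,x}$ is surjective, every vector has a representative $(0,y_j)$ with $y_j\in W_j\otimes V'$. The corresponding point lies in $X^\circ$ exactly when the map
$$
(v,y_1,\dots,y_r):\ \KK\oplus W_1^*\oplus\dots\oplus W_r^*\to V'
$$
is injective. So the set of these injective maps surjects $\SL(V')$-equivariantly onto the part of $X^\circ$ over $[x]$. Their source has dimension less than $\dim V'$, and hence they form one orbit.
\end{proof}

Thus $X$ is an embedding of a homogeneous space $G/H$. Let $h$ and $h'$ be the pullbacks to $X$ of $\Of(1,0)$ and $\Of(0,1)$, and let $\xi_j$ be the sum of $2h'$ and the pullback of $\Of_{\PP(F_j)}(1)$. Each $F_j$ has rank at least two, so $\xi_1,\dots,\xi_r,h,h'$ is a basis of $\Pic(X)$.

Consider the subvariety
$$
Z=Y\times\PP(V)\times\PP(V')\subset N.
$$
The surjection $F_j^*\to\cE_j\to\cL_j$ defines a section of $\PP(F_j)$ over $Z$. Let $Z_j\subset X$ be the preimage of this section, and $\cI_j$ be its ideal sheaf. By construction,
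\begin{equation}\label{E-restr}
\xi_j|_{Z_j}=\pi^*\bigl(D_j\boxtimes\Of\boxtimes\Of(2)\bigr).
\end{equation}
The scheme-theoretic intersection $Z_1\cap\dots\cap Z_r$ is a section of $\pi$ over $Z$, and we identify it with $Z$. Fixing points of $\PP(V)$ and $\PP(V')$, we obtain a closed embedding $Y\subset Z\subset X$ such that
$$
\xi_j|_Y=D_j,\qquad h|_Y=A,\qquad h'|_Y=0.
$$

\begin{lemma}\label{L-ideal}
The sheaf $\cI_j\otimes\Of_X(\xi_j-kh)$ is globally generated.
\end{lemma}

\begin{proof}
Let $\cK'_j$ be the kernel of $F_j^*(0,2)\to\cL_j(0,2)$. Then $\cI_j\otimes\Of_X(\xi_j)$ is the image of $\pi^*\cK'_j$ in $\Of_X(\xi_j)$. So it suffices to prove that $\cK'_j(-k,0)$ is globally generated. The dual of~\eqref{E-ext} gives
$$
0\to W_j^*\otimes\bigl(\Of(l-k)\boxtimes\Omega(2)\bigr)\to\cK'_j(-k,0)\to\cK_j(-k)\boxtimes\Of(2)\to 0.
$$
Both outer terms are globally generated. The left one has no first cohomology, by the K\"unneth formula and the equality $H^1(\PP(V'),\Omega(2))=0$. Hence the middle term is globally generated.
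\end{proof}

For $c\ge 3$, no construction of this kind is possible with a solvable stabilizer.

\begin{proposition}\label{P-solv}
If the identity component of $H$ is solvable, then in any smooth embedding of $G/H$ every irreducible component of the boundary has codimension at most two.
\end{proposition}

\begin{proof}
Suppose that a component has codimension at least three. Let $S$ be the strict henselization of the local ring at its generic point. The preimage of $G/H$ in $\Spec S$ is the punctured spectrum $U$. Thus the morphism $U\to G/H$ is affine, and the $H$-torsor $U\times_{G/H}G$ over $U$ is an affine scheme.

The ring $S$ is regular of dimension at least three. So $\Pic(U)=0$ and $H^1(U,\Of_U)=0$, and $U$ is simply connected by purity of the branch locus. The group $H$ has a subnormal series whose factors are finite, ${\mathbb G}_m$ or ${\mathbb G}_a$. Hence the torsor is trivial. A section embeds $U$ as a closed subscheme of an affine scheme. But $U$ is not affine, since $\Of(U)=S$.
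\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The nef cone}
\label{sec:4}

We write a real class on $X$ and its restriction to $Y$ as
$$
L=\sum_{j=1}^r a_j\xi_j+th+uh',\qquad D=L|_Y=\sum_{j=1}^r a_jD_j+tA.
$$
Formula~\eqref{E-restr} gives
\begin{equation}\label{E-Z}
L|_Z=D\boxtimes\Of(t)\boxtimes\Of\bigl(u+2\textstyle\sum_j a_j\bigr).
\end{equation}

\begin{theorem}\label{T-nef}
The class $L$ is nef if and only if $a_1,\dots,a_r,t,u\ge 0$ and $D$ is nef on $Y$.
\end{theorem}

The main point is that positivity can fail only on $Z$.

\begin{lemma}\label{L-big}
Suppose that $a_1,\dots,a_r,t,u$ are positive rational numbers and $D$ is nef. Then $L|_S$ is big for every irreducible subvariety $S\subseteq X$ of positive dimension that is not contained in $Z$. Moreover, $L$ is nef, and the irreducible curves $C$ with $L\cdot C=0$ are exactly the curves
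$$
\Gamma\times\{p\}\times\{p'\}\subset Z,\qquad\text{where}\ \ \Gamma\subseteq Y\ \ \text{and}\ \ D\cdot\Gamma=0.
$$
\end{lemma}

\begin{proof}
The set $J=\{j : S\subseteq Z_j\}$ is a proper subset of $\{1,\dots,r\}$. If $J$ is empty, put $X_J=X$ and $N_J=N$. Otherwise put $X_J=\bigcap_{j\in J}Z_j$ and $N_J=Z$. In both cases $S\subseteq X_J$, and $X_J$ is the fiber product over $N_J$ of the projective bundles $\PP(F_j|_{N_J})$, $j\notin J$. The class
$$
\Theta=\sum_{j\notin J}a_j(\xi_j-kh)
$$
is relatively ample on $X_J$ over $N_J$. By~\eqref{E-restr}, we have $L|_{X_J}=\Theta+\pi^*\Lambda$ for a class $\Lambda$ on $N_J$.

We claim that $\Lambda$ is ample. If $J$ is empty, then $\Lambda=\Of(t+k\sum_j a_j,\,u)$. Otherwise
$$
\Lambda=\Bigl(D+\sum_{j\notin J}a_j(kA-D_j)\Bigr)\boxtimes\Of\Bigl(t+k\sum_{j\notin J}a_j\Bigr)\boxtimes\Of\Bigl(u+2\sum_{j\in J}a_j\Bigr).
$$
The first factor is ample by~\eqref{E-k}, because $D$ is nef and the sum is non-empty. The claim follows.

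Hence $\delta\Theta+\pi^*\Lambda$ is ample on $X_J$ for a small rational $\delta>0$. By Lemma~\ref{L-ideal}, for $j\notin J$ the bundle $\xi_j-kh$ has a section that does not vanish identically on $S$. Thus
$$
L|_S=(\delta\Theta+\pi^*\Lambda)|_S+(1-\delta)\Theta|_S
$$
is the sum of an ample class and an effective one, so it is big.

In particular, $L\cdot C>0$ for every irreducible curve $C\not\subseteq Z$. For curves in $Z$ the remaining assertions follow from~\eqref{E-Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-nef}]
Suppose that the conditions hold. An arbitrarily small increase of $t$ makes $D$ ample. After a further small perturbation all coefficients are positive and rational, and $D$ is still ample. By Lemma~\ref{L-big}, the class $L$ is a limit of nef classes, so it is nef.

Conversely, let $L$ be nef. Restriction to a fiber of $\pi$ gives $a_j\ge 0$, and~\eqref{E-Z} shows that $t\ge 0$ and $D$ is nef. To bound $u$, fix a point $[x]\in M$ and non-zero vectors $w_j\in\Ker(\ev_{j,x})$. Over $\{[x]\}\times\PP(V')$, the image of $w_j\otimes V'\otimes\Of(1)$ in $F_j$ is a subbundle isomorphic to $T$. Over a line in $\PP(V')$, it contains the tangent bundle $\Of(2)$ of this line as a subbundle. These line subbundles of $F_1,\dots,F_r$ lift the line to a curve $C\subset X$ with
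$$
\xi_j\cdot C=-2+2=0,\qquad h\cdot C=0,\qquad h'\cdot C=1.
$$
Therefore $u=L\cdot C\ge 0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm (1)}]
The cone $\Nef(Y)$ is closed and contains no line. So there are $r=\rho(Y)$ independent rational linear forms that are positive on $\Nef(Y)\setminus\{0\}$. Choose line bundles $D_1,\dots,D_r$ whose numerical classes are positive multiples of the vectors of the dual basis. Then
\begin{equation}\label{E-basis}
\Nef(Y)\setminus\{0\}\subseteq\RR_{>0}D_1+\dots+\RR_{>0}D_r.
\end{equation}
Construct $X$ from these bundles. Its Picard number is $r+2$, and its boundary has codimension $c$ by Proposition~\ref{P-orbit}. By Theorem~\ref{T-nef}, the equations $t=u=0$ define a face of $\Nef(X)$. By the same theorem and~\eqref{E-basis}, this face consists of all classes $\sum a_j\xi_j$ such that $\sum a_jD_j$ is nef.
\end{proof}

\begin{remark}
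If $G$ need not be reductive, then $\Nef(Y)$ can be made a facet. Omit $\PP(V')$, $h'$ and $u$, and put $F_j=\cE_j^*\oplus(\KK^c\otimes\Of_M(-l))$. The group $\SL(c)\ltimes\Hom(\KK^c,W_j)$ acts on $F_j$ by means of $\ev_j$. In every fiber it is transitive on the complement of $\cE_j^*$. Together with $\SL(V)$, these groups have an orbit on $X$ whose complement has codimension $c$, and the arguments above apply to this $X$. One cannot always have $\Nef(X)\cong\Nef(Y)$. Indeed, $X$ is uniruled, so its cone of curves has an isolated extremal ray by the Cone Theorem, and $\Nef(X)$ is never a three-dimensional round cone.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Semiample classes and equivariant morphisms}
\label{sec:5}

If a line bundle $L$ on $X$ is semiample, then so is $D=L|_Y$. We prove a partial converse.

\begin{theorem}\label{T-semi}
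Suppose that $a_1,\dots,a_r,t,u$ are positive integers. Suppose that a positive multiple of $D$ is the pullback of an ample bundle under a morphism of projective varieties $f:Y\to Y'$ with fibers of dimension at most one. Then $L$ is semiample and big.
\end{theorem}

Put $\cI=\cI_1+\dots+\cI_r$. This is the ideal sheaf of $Z$ in $X$. We first extend sections to infinitesimal neighborhoods of $Z$.

\begin{lemma}\label{L-lift}
Under the assumptions of Theorem~\ref{T-semi}, fix $q\ge 1$. Then the sheaf $(\Of_X/\cI^q)\otimes\Of_X(mL)$ is globally generated for all sufficiently large and divisible~$m$.
\end{lemma}

\begin{proof}
By~\eqref{E-Z}, a multiple of $L|_Z$ is the pullback of an ample bundle under
$$
g=f\times{\rm id}\times{\rm id}:\ Z\to Y'\times\PP(V)\times\PP(V').
$$
Fix $i\ge 1$. By Lemma~\ref{L-ideal}, the $\Of_Z$-module $\cI^i/\cI^{i+1}$ is a quotient of a finite direct sum of line bundles of the form
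$$
\sum_j b_j(kh-\xi_j)|_Z=\cG\boxtimes\Of(ki)\boxtimes\Of(-2i),\qquad \cG=\sum_j b_j(kA-D_j),
$$
where $b_j\ge 0$ are integers with sum $i$. For $m\ge 0$, the bundle $\cG+mD$ is the sum of some $kA-D_j$ and a nef bundle. So $H^1(Y,\cG+mD)=0$ by~\eqref{E-k}. Taking $m$ large and divisible and using the Leray spectral sequence, we get $R^1f_*\cG=0$. Hence $R^1g_*$ vanishes on the above line bundles.

The fibers of $g$ have dimension at most one, so $R^1g_*$ is right exact on coherent sheaves. Thus $R^1g_*(\cI^i/\cI^{i+1})=0$. By Serre's vanishing theorem on the target of $g$,
$$
H^1\bigl(Z,(\cI^i/\cI^{i+1})\otimes\Of_X(mL)\bigr)=0,\qquad i=1,\dots,q-1,
$$
for large and divisible $m$. For such $m$ the bundle $mL|_Z$ is globally generated, and its sections lift step by step to the subscheme defined by $\cI^q$. The lifted sections generate by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-semi}]
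By Lemma~\ref{L-big}, the bundle $L$ is nef and big. Nakamaye's theorem \cite[Thm.~10.3.5]{La} says that its augmented base locus is the union of the positive-dimensional subvarieties on which it is not big. By Lemma~\ref{L-big} again, this union lies in $Z$. So there are $m_0>0$ and a very ample bundle $A_X$ on $X$ such that the base ideal $\bb$ of $|m_0L-A_X|$ has its zero set $\Sigma$ inside $Z$. In particular, $m_0L$ has no base points outside $\Sigma$.

Choose an integer $e\ge\dim X$ such that $eA_X-K_X$ is ample, and consider the multiplier ideal $\cJ=\cJ(\bb^e)$. We have $\bb^e\subseteq\cJ\subseteq\bb$, the second inclusion by Skoda's theorem \cite[Thm.~9.6.21]{La}. So the zero set of $\cJ$ is $\Sigma$, and $\cI^q\subseteq\cJ$ for some $q$. For $m\ge em_0$, the class
$$
mL-K_X-e(m_0L-A_X)=(m-em_0)L+(eA_X-K_X)
$$
is ample. Nadel's vanishing theorem \cite[Cor.~9.4.15]{La} gives $H^1(X,\cJ\otimes\Of_X(mL))=0$. Hence all sections of $(\Of_X/\cJ)\otimes\Of_X(mL)$ extend to $X$. By Lemma~\ref{L-lift}, this sheaf is globally generated for large and divisible $m$. Then $mL$ has no base points on $\Sigma$ either.
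\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm (2)}]
Keep the variety $X$ from the proof of part~(1). Let $f:Y\to Y'$ be a non-constant contraction of the surface $Y$, and let $D_f$ be the pullback of an ample bundle on $Y'$. By~\eqref{E-basis}, for a small rational $\delta>0$ the class $D_f-\delta A$ is numerically a combination of $D_1,\dots,D_r$ with positive rational coefficients. Since $H^1(Y,\Of_Y)=0$, numerically trivial bundles are torsion. Hence a positive multiple of $D_f$ equals $\sum a_jD_j+tA$ in $\Pic(Y)$, with positive integers $a_j$ and $t$.

The fibers of $f$ have dimension at most one. By Theorem~\ref{T-semi}, the bundle $L_f=\sum a_j\xi_j+th+h'$ is semiample and big. Let $X_f$ be the embedding attached to it by Proposition~\ref{P-char}(2). By Lemma~\ref{L-big}, the curves of degree zero with respect to $L_f$ are the curves $\Gamma\times\{p\}\times\{p'\}$ with $\Gamma$ contracted by $f$. By Proposition~\ref{P-char}(3), a morphism $X_f\to X_{f'}$ exists if and only if $f'$ contracts every curve contracted by $f$, that is, $f'$ factors through $f$. In particular, $X_f$ does not depend on the choice of~$L_f$.
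\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}
\label{sec:6}

In all examples $G/H\hookrightarrow X$ is the smooth projective embedding of Section~\ref{sec:3}, and the codimension $c\ge 2$ of its boundary is arbitrary. The facts about surfaces used below can be found in \cite[Section~1.5]{La}.

\begin{example}
Let $Y=E\times E$, where $E$ is an elliptic curve without complex multiplication. Then $\Nef(Y)$ is the cone of positive semidefinite real symmetric $2\times 2$ matrices. The Main Theorem gives an embedding of Picard number five whose nef cone has a round three-dimensional face.

Irrational rays appear already for Picard number three. Let $E_1,E_2$ be the two axes of $Y$ and $\Delta$ be the diagonal. Take $r=1$, $A=3(E_1+E_2)$ and $D_1=-\Delta-E_1$. The class $aD_1+tA$ corresponds to the matrix
$$
\begin{pmatrix} 3t-2a & a\\ a & 3t-a\end{pmatrix}.
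$$
Theorem~\ref{T-nef} yields
$$
\Nef(X)=\Bigl\{a\xi_1+th+uh' \ : \ a\ge 0,\ \ u\ge 0,\ \ t\ge\frac{3+\sqrt5}{6}\,a\Bigr\}.
$$
\end{example}

\begin{example}
Let $Y$ be an elliptic curve and $P$ be a line bundle of degree zero and infinite order. Take $r=1$ and $D_1=P-A$, so that $\Chi(H)\cong\ZZ^3$. Define characters by
$$
L_{\chi_1}=\xi_1+2h+h',\qquad L_{\chi_2}=\xi_1+h+h'.
$$
By Theorem~\ref{T-nef}, the first bundle is interior to the nef cone, so it is ample. The second one is nef and big by Lemma~\ref{L-big}. It is not semiample, since it restricts to $P$. By Proposition~\ref{P-char}, both kernels are observable and $\Ker(\chi_1)$ is Grosshans, while $\Ker(\chi_2)$ and $H_1$ are not. So the situation described in (Q3) of~\cite{Ar} occurs for spaces with a smooth embedding, and the answer to (Q4) is negative for them.
\end{example}

\begin{example}\label{Ex-inf}
Let $Y$ be the blow-up of $\PP^2$ at the base points of a general pencil of cubics. It has infinitely many $(-1)$-curves. By the Main Theorem, their contractions give infinitely many pairwise non-isomorphic projective embeddings of $G/H$ with small boundary. All of them are images of one smooth embedding of Picard number twelve.
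\end{example}

\begin{example}
Over $\KK={\mathbb C}$, let $Y$ be Mumford's ruled surface. It has a line bundle $P$ with $P^2=0$ and $P\cdot\Gamma>0$ for every curve $\Gamma$. Take $r=1$ and $D_1=P-A$. By Lemma~\ref{L-big}, the bundle $\xi_1+h+h'$ is big and has positive degree on every curve in $X$. It is not ample, since it restricts to $P$.
\end{example}

Our results leave two questions open. We do not know whether the restriction on the fibers in Theorem~\ref{T-semi} can be removed by a better choice of the bundles $\cE_j$. Also, Example~\ref{Ex-inf} does not produce infinitely many smooth embeddings, since the target of a non-trivial small contraction is singular. We do not know whether a homogeneous space can have infinitely many {\it smooth} projective embeddings with small boundary.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
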